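\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SC}{\mathbb{S}}
\newcommand{\SquaSet}{\mathsf{SquaSet}}
\newcommand{\SquaMS}{\mathsf{SquaMS}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sqone}{\textup{(\textsc{sq}$_1$)}}
\newcommand{\sqtwo}{\textup{(\textsc{sq}$_2$)}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Sierpinski carpet as a final coalgebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
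\maketitle

\begin{abstract}
Noquez and Moss studied the endofunctor on square metric spaces which glues
eight scaled copies of a space along segments. They proved that it has an
initial algebra, that the completion of this algebra is a final coalgebra, and
that the final coalgebra is bilipschitz equivalent to the Sierpinski carpet. We
give a short, self-contained proof of their theorem, with the same constant.
The main observation is that for this functor, every set-theoretic
coalgebra-to-algebra morphism between a metric coalgebra and a metric algebra
is automatically short. Both universal properties may therefore be checked on
sets, and the bilipschitz estimate comes down to one detour around one hole.
\end{abstract}

\section{Introduction}

This paper concerns the description of fractal sets by universal properties.
The subject goes back to Freyd~\cite{Freyd}, who obtained the unit interval as
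a final coalgebra for the operation of joining two bipointed sets end to end.
Leinster~\cite{Leinster} developed that example into a general theory of
self-similar sets and topological spaces. On the metric side, following Hasuo,
Jacobs, and Niqui~\cite{HJN}, Bhattacharya et al.~\cite{BMRR} treated the
interval and the Sierpinski gasket, and found the final coalgebras by
completing the initial algebras. Ratnayake and Manokaran~\cite{RM} have
recently given a general theory of this kind for gluing at finitely many
points. As they note, it does not cover the Sierpinski carpet $\SC$, whose
pieces meet along segments.

The carpet was treated by Noquez and Moss~\cite{NM}. They introduced a category
$\SquaMS$ of \emph{square metric spaces} and an endofunctor $M\otimes-$ on it.
Their theorem is that $M\otimes-$ has an initial algebra $G$, that the Cauchy
completion $Q$ of $G$ is a final coalgebra, and that the canonical map from $Q$
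to the carpet with the taxicab metric is a short bijection which shrinks
distances by a factor of at most $2$. Theirs is the only proof we know of. It
shows that distances in $M\otimes X$ are attained by paths, and it classifies
those paths. It then finds the final coalgebra of an auxiliary nine-copy
functor $N\otimes-$, uses this to build a short map from any coalgebra into $Q$
as a limit of approximately short maps, and compares metrics on all the
iterates $M^k\otimes M_0$ of the initial object.

The proof in this paper needs none of those steps. We solve the problem first
for sets, where it is easy, and show that the maps so obtained cannot fail to
be short. It then suffices to exhibit one metric on the set $\SC$ which is
reproduced by gluing. Each metric estimate involves a single application of the
functor. From~\cite{NM} we assume no results, not even that $M\otimes-$ is a
functor; the only theorems quoted are those of Banach and Hutchinson. The
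companion theorems of~\cite{NM}, that $\SC$ is a corecursive algebra and that
the unit square is the final coalgebra of $N\otimes-$, come out as corollaries.

Several ingredients have a history. The contraction argument for finality is
used in~\cite{BMRR,NM}. In~\cite{NM} it is applied to short maps, and the hard
part is to find one such map; we apply it to functions which need not be short.
Passing from sets to spaces by proving that a mediating map is continuous is
the strategy of~\cite{RM}. Obtaining the metric on a final coalgebra as an
order-theoretic fixed point is familiar from behavioral metrics; see Baldan et
al.~\cite[Section~6]{BBKK}. Our Lemma~\ref{lem-rounding} takes the place of the
work on corner points in~\cite{NM}. The idea of moving a path to the corners is
theirs, and we carry it out by rounding with a common random threshold, a
standard device in combinatorial optimization (see, e.g.,~\cite{BTV}). The
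detour around a hole which accounts for the constant $2$ also appears
in~\cite{NM}. For earlier comparisons of path length and distance in the
carpet, see Cristea~\cite{Cristea} and Berkove and Smith~\cite{BS}.

\subsection{Outline}

Sections~\ref{sec-carpet}--\ref{sec-functor} set up the carpet, the category,
and the functor. Section~\ref{sec-sets} finds the initial algebra and final
coalgebra without the metrics.

The central result is Theorem~\ref{thm-short} in Section~\ref{sec-short}, and
it rests on two ideas. First, rounding shows that on the boundary of the
square, distances in any algebra are at most distances in any coalgebra.
Second, a route through $M\otimes X$ runs from boundary to boundary except on
its first and last legs. Each of those two legs is scaled by $\frac13$, so any
failure of shortness is at most $\frac23$ of itself.
Section~\ref{sec-bilipschitz} constructs the metric on $\SC$ and proves the
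theorem of Noquez and Moss, which is Theorem~\ref{thm-main} here.

\section{The Sierpinski carpet}\label{sec-carpet}

Let $U_0=[0,1]^2$, and let $M_0$ be its boundary. We write
$\norm{(r,s)}=|r|+|s|$ for the taxicab norm. Let $N=\{0,1,2\}^2$ and
$M=N\setminus\{(1,1)\}$, and put
\[
\sigma_m(p)=\tfrac13(m+p),\qquad \sigma(X)=\bigcup_{m\in M}\sigma_m(X)
\qquad(p\in U_0,\ X\subseteq U_0).
\]
Hutchinson's theorem~\cite{Hut} says that for a finite non-empty family of
contractions of a non-empty complete metric space, exactly one non-empty
compact set is the union of its images. The \emph{Sierpinski carpet} $\SC$ is
the non-empty compact subset of $U_0$ with $\sigma(\SC)=\SC$.

We call the eight squares $\sigma_m(U_0)$, $m\in M$, the \emph{cells}, and
$(\frac13,\frac23)^2$ the \emph{hole}. The \emph{grid} $\Gamma=\sigma(M_0)$ is
the union of four horizontal and four vertical unit segments, the \emph{grid
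lines}. In particular $M_0\subseteq\Gamma$. Distinct cells meet only along
their boundaries:
\begin{equation}\label{eq-overlap}
\text{if $m\neq n$ and $\sigma_m(p)=\sigma_n(q)$, then $p,q\in M_0$.}
\end{equation}

\begin{lemma}\label{lem-G}
The sets $G_k=\sigma^k(M_0)$ increase with $k$. Their union $G$ satisfies
$\sigma(G)=G$ and is a dense subset of $\SC$. Moreover,
$\SC\cap\sigma_m(U_0)=\sigma_m(\SC)$ for all $m\in M$.
\end{lemma}

\begin{proof}
From $M_0\subseteq\sigma(M_0)$ we get $G_k\subseteq G_{k+1}$, and so
$\sigma(G)=G$. As $\sigma$ commutes with closure, $\overline G$ is a non-empty
compact set fixed by $\sigma$. Thus $\overline G=\SC$. Finally, if
$\sigma_m(p)\in\SC$, then $\sigma_m(p)=\sigma_n(q)$ for some $n\in M$ and
$q\in\SC$. By \eqref{eq-overlap}, either $p=q$ or $p\in M_0$, and in both cases
$p\in\SC$.
\end{proof}

\section{The category of square metric spaces}\label{sec-category}

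\begin{definition}[\cite{NM}]
A \emph{square set} is a set $X$ equipped with an injection $M_0\to X$. We
always treat this injection as an inclusion. The morphisms of the category
$\SquaSet$ are the functions which fix $M_0$ pointwise.

A \emph{square metric space} is a square set $X$ with a metric $d_X\leq2$ such
that for $p,q\in M_0$:
\begin{itemize}
\item[\sqone] $d_X(p,q)=\norm{p-q}$ if $p$ and $q$ lie on a common side of the
square;
\item[\sqtwo] $d_X(p,q)\geq\norm{p-q}$ in all cases.
\end{itemize}
A function $f\colon X\to Y$ is \emph{$\eps$-short} if
$d_Y(f(x),f(y))\leq d_X(x,y)+\eps$ for all $x,y$, and \emph{short} if it is
$0$-short. The category $\SquaMS$ consists of the square metric spaces and the
short $\SquaSet$ morphisms between them.
\end{definition}

For example, $\SC$ and $U_0$ with the taxicab metric are square metric spaces.
So is $M_0$ with the arc-length metric, and by \sqone\ and the triangle
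inequality this is the initial object.

Let $F$ be an endofunctor of a category. An \emph{algebra} is a morphism
$\alpha\colon FA\to A$, and a \emph{coalgebra} is a morphism
$\beta\colon B\to FB$. A coalgebra-to-algebra morphism, or \emph{solution of
$\beta$ in $\alpha$}, is a morphism $h\colon B\to A$ such that
\[
h=\alpha\circ Fh\circ\beta .
\]
The algebra $\alpha$ is \emph{corecursive} if every coalgebra has exactly one
solution in it. Suppose that $\tau\colon FX\to X$ is invertible. Then coalgebra
morphisms into $(X,\tau^{-1})$ are the same thing as solutions in $\tau$, and
algebra morphisms out of $(X,\tau)$ are the same thing as solutions of
$\tau^{-1}$. So $(X,\tau^{-1})$ is a \emph{final coalgebra} exactly when $\tau$
is corecursive, and $(X,\tau)$ is an \emph{initial algebra} exactly when
$\tau^{-1}$ has a unique solution in every algebra.

\section{The functor \texorpdfstring{$M\otimes-$}{M tensor -}}
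\label{sec-functor}

\subsection{Defining the functor on square sets}

Let $X$ be a square set. Define an equivalence relation on $M\times X$ by
declaring $(m,x)\sim(n,y)$ if the two pairs are equal, or if $x,y\in M_0$ and
$\sigma_m(x)=\sigma_n(y)$. Let $M\otimes X$ be the quotient, and write
$m\otimes x$ for the class of $(m,x)$. (In~\cite{NM}, $\sim$ is generated by the
identifications between cells with a common side. This is the same relation:
when two cells meet in a single point, some third cell shares with each of them
a side through that point.)

For $p\in M_0$ we identify $m\otimes p$ with the point $\sigma_m(p)$ of the
plane. Then
\[
M_0\subseteq\Gamma\subseteq M\otimes X,
\]
and this makes $M\otimes X$ a square set. All representatives of a point of
$\Gamma$ lie in $M\times M_0$, and every other point has just one
representative. For a $\SquaSet$ morphism $f$, the formula
$(M\otimes f)(m\otimes x)=m\otimes f(x)$ gives a well-defined function which
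fixes $\Gamma$ pointwise, since $f$ fixes $M_0$. Thus $M\otimes-$ is an
endofunctor on $\SquaSet$.

\subsection{The quotient metric}

Now let $X$ be a square metric space. A step from $(m,x)$ to $(n,y)$ costs $0$
if $(m,x)\sim(n,y)$, costs $\frac13d_X(x,y)$ if $m=n$, and costs $2$ otherwise.
As in~\cite{NM}, $d_{M\otimes X}(u,v)$ is the infimum of the total costs of
finite sequences of steps from a representative of $u$ to a representative of
$v$. This is a pseudo-metric bounded by $2$. We compute it using a variant of
the alternating paths of~\cite{NM}.

\begin{definition}
A \emph{route} from $u$ to $v$ in $M\otimes X$ is a list of $\ell\geq1$
\emph{legs} $(m_i,x_i,y_i)\in M\times X\times X$ such that $u=m_1\otimes x_1$,
$v=m_\ell\otimes y_\ell$, and
\[
y_i,x_{i+1}\in M_0\quad\text{and}\quad
\sigma_{m_i}(y_i)=\sigma_{m_{i+1}}(x_{i+1})\qquad(1\leq i<\ell).
\]
Its \emph{score} is $\frac13\sum_i d_X(x_i,y_i)$.
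\end{definition}

Among the points $x_i,y_i$, only $x_1$ and $y_\ell$ can lie outside $M_0$. If
$u,v\in\Gamma$, then these two lie in $M_0$ as well.

\begin{lemma}\label{lem-routes}
$d_{M\otimes X}(u,v)$ is the infimum of the scores of the routes from $u$ to
$v$.
\end{lemma}

\begin{proof}
A route gives a sequence of steps whose cost is its score. Conversely, consider
a sequence with no step of cost $2$. Split it into maximal runs with constant
first coordinate, and replace each run by one leg from its first entry to its
last. This gives a route, and by the triangle inequality its score is at most
the original cost.

To dispose of the other sequences, we find a route of score at most $2$. Every
cell contains a corner of the hole. So we may go from $u$ to such a corner in
one leg, then along at most two sides of the hole, and then to $v$ in one leg.
By $d_X\leq2$ and \sqone, each of these three stages scores at most $\frac23$.
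\end{proof}

From now on we use Lemma~\ref{lem-routes} without comment.

\begin{lemma}\label{lem-object}
For $u,v\in\Gamma$ we have $d_{M\otimes X}(u,v)\geq\norm{u-v}$, with equality
if $u$ and $v$ lie on a common grid line. Moreover, $M\otimes X$ is a square
metric space.
\end{lemma}

\begin{proof}
A route between $u,v\in\Gamma$ determines a polygonal line from $u$ to $v$ in
the plane, so
\begin{equation}\label{eq-polygon}
\norm{u-v}\leq\sum_i\norm{\sigma_{m_i}(x_i)-\sigma_{m_i}(y_i)}
=\tfrac13\sum_i\norm{x_i-y_i}\leq\tfrac13\sum_i d_X(x_i,y_i),
\end{equation}
using \sqtwo\ at the end. If $u$ and $v$ lie on a common grid line, cut the
segment between them into pieces which each lie in a side of a cell. By \sqone,
this gives a route of score $\norm{u-v}$. This proves the first assertion, and
with it \sqone\ and \sqtwo\ for $M\otimes X$.

It remains to see that distinct points $u,v$ have positive distance when one of
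them, say $u=m\otimes x$, is not in $\Gamma$. By \sqone, $M_0$ is a union of
four compact subsets of $X$. Since $x\notin M_0$, the number
$\delta=d_X(x,M_0)$ is positive. A route from $u$ with two or more legs scores
at least $\delta/3$ on its first leg. There is at most one route from $u$ to
$v$ with a single leg, and its score is positive since $u\neq v$.
\end{proof}

\subsection{The functor on square metric spaces}

\begin{lemma}\label{lem-twothirds}
Let $X$ and $Y$ be square metric spaces with $d_Y(p,q)\leq d_X(p,q)$ for all
$p,q\in M_0$, and let $\eps\geq0$. If a $\SquaSet$ morphism $f\colon X\to Y$ is
$\eps$-short, then $M\otimes f$ is $\frac23\eps$-short.
\end{lemma}

\begin{proof}
Applying $f$ to the points of a route from $u$ to $v$ gives a route from
$(M\otimes f)(u)$ to $(M\otimes f)(v)$. The contributions of the first and last
legs to the score grow by at most $\eps/3$ each. Every other leg has both ends
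in $M_0$, so its contribution does not grow.
\end{proof}

\begin{proposition}\label{prop-functor}
$M\otimes-$ is an endofunctor on $\SquaMS$. If $Y$ is a square metric space and
$X$ is a metric subspace containing $M_0$, then $M\otimes X$ is a metric
subspace of $M\otimes Y$.
\end{proposition}

\begin{proof}
The first assertion is Lemma~\ref{lem-object} together with the case $\eps=0$
of Lemma~\ref{lem-twothirds}. For the second, points of $M\otimes X$ have the
same representatives in both spaces, and hence the same routes between them.
\end{proof}

\section{The initial algebra and final coalgebra in square sets}
\label{sec-sets}

Whenever $M_0\subseteq X\subseteq U_0$, it follows from \eqref{eq-overlap} that
\[
\tau_X\colon M\otimes X\to\sigma(X),\qquad \tau_X(m\otimes x)=\sigma_m(x),
\]
is a well-defined bijection. It fixes $\Gamma$ pointwise, so it is an
isomorphism in $\SquaSet$. In particular, we have isomorphisms
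$\tau=\tau_\SC\colon M\otimes\SC\to\SC$ and
$\eta=\tau_G\colon M\otimes G\to G$, and $\eta$ is a restriction of $\tau$.

\begin{proposition}\label{prop-set-initial}
$(G,\eta)$ is an initial algebra for $M\otimes-$ on $\SquaSet$.
\end{proposition}

\begin{proof}
Let $(A,\alpha)$ be an algebra. We must show that exactly one function
$f\colon G\to A$ fixes $M_0$ and satisfies
$f(\sigma_m(x))=\alpha(m\otimes f(x))$. These conditions determine $f$ on each
$G_k$ by induction, which gives uniqueness. For existence, define $\SquaSet$
morphisms $f_k\colon G_k\to A$ by letting $f_0$ be the inclusion of $M_0$ and
$f_{k+1}=\alpha\circ(M\otimes f_k)\circ\tau_{G_k}^{-1}$. That is,
$f_{k+1}(\sigma_m(x))=\alpha(m\otimes f_k(x))$. Since $f_1$ fixes $M_0$, it
extends $f_0$, and by induction each $f_{k+1}$ extends $f_k$. Take $f$ to be
the union of the $f_k$.
\end{proof}

\begin{proposition}\label{prop-set-final}
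$(\SC,\tau^{-1})$ is a final coalgebra for $M\otimes-$ on $\SquaSet$.
\end{proposition}

\begin{proof}
Let $(B,\beta)$ be a coalgebra. The set of all $\SquaSet$ morphisms $B\to\SC$
is non-empty, since points outside $M_0$ may be sent anywhere. It is complete
under the metric $\sup_b\norm{h(b)-h'(b)}$. Consider the operator
$h\mapsto\tau\circ(M\otimes h)\circ\beta$ on this set. If
$\beta(b)=m\otimes c$, the new function takes the value $\sigma_m(h(c))$ at
$b$. So the operator is a $\frac13$-contraction, and by Banach's theorem it has
exactly one fixed point. Thus $\tau$ is corecursive.
\end{proof}

\section{Solutions are automatically short}\label{sec-short}

In this section, fix an algebra $\alpha\colon M\otimes A\to A$ and a coalgebra
$\beta\colon B\to M\otimes B$ in $\SquaMS$.

\begin{lemma}\label{lem-rounding}
$d_A(p,q)\leq d_B(p,q)$ for all $p,q\in M_0$.
\end{lemma}

\begin{proof}
For $k\geq0$ and $\theta\in[0,1)$, let $R_k^\theta\colon U_0\to U_0$ apply the
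function $t\mapsto3^{-k}\lfloor3^kt+\theta\rfloor$ to both coordinates. This
function is non-decreasing, fixes $0$ and $1$, and moves each $t$ by less than
$3^{-k}$. In particular, $R_k^\theta$ maps each side of the square into itself.
Since $3^km$ has integer coordinates,
\begin{equation}\label{eq-commute}
R_{k+1}^\theta\circ\sigma_m=\sigma_m\circ R_k^\theta .
\end{equation}
We show by induction on $k$ that
\begin{equation}\label{eq-average}
\int_0^1 d_A(R_k^\theta p,R_k^\theta q)\,d\theta\leq d_B(p,q)
\qquad\text{for all }p,q\in M_0 .
\end{equation}
(The integrand is a step function.) This suffices: by \sqone\ the integrand is
at least $d_A(p,q)-2\cdot3^{-k}$, and we may let $k\to\infty$.

For $k=0$, the rounded points are corners of the square. By \sqone\ and the
triangle inequality, the distance in $A$ between two corners is at most their
taxicab distance. A coordinate $t$ is rounded to $1$ exactly when
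$\theta\geq1-t$, so $t$ and $t'$ are rounded differently on an interval of
length $|t-t'|$. Hence the integral is at most $\norm{p-q}$, and this is at
most $d_B(p,q)$ by \sqtwo.

Assume \eqref{eq-average} for $k$. Take any route $(m_i,p_i,q_i)_i$ from $p$ to
$q$ in $M\otimes B$. All of the $p_i$ and $q_i$ lie in $M_0$. By
\eqref{eq-commute}, $(m_i,R_k^\theta p_i,R_k^\theta q_i)_i$ is a route from
$R_{k+1}^\theta p$ to $R_{k+1}^\theta q$ in $M\otimes A$. Since $\alpha$ is
short and fixes $M_0$,
\[
d_A(R_{k+1}^\theta p,R_{k+1}^\theta q)\leq
\tfrac13\sum_i d_A(R_k^\theta p_i,R_k^\theta q_i).
\]
By the induction hypothesis, the integral of the right side is at most
$\frac13\sum_i d_B(p_i,q_i)$, the score of the route we started with. Taking
the infimum over routes gives
\[
\int_0^1 d_A(R_{k+1}^\theta p,R_{k+1}^\theta q)\,d\theta
\leq d_{M\otimes B}(p,q)\leq d_B(p,q),
\]
where the last step holds because $\beta$ is short and fixes $M_0$.
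\end{proof}

\begin{theorem}\label{thm-short}
Every $\SquaSet$ morphism $h\colon B\to A$ such that
$h=\alpha\circ(M\otimes h)\circ\beta$ is short.
\end{theorem}

\begin{proof}
Since $d_A\leq2$, there is a least $\eps\geq0$ such that $h$ is $\eps$-short.
By Lemmas~\ref{lem-rounding} and~\ref{lem-twothirds}, $M\otimes h$ is
$\frac23\eps$-short. As $\alpha$ and $\beta$ are short, $h$ is also
$\frac23\eps$-short. Therefore $\eps=0$.
\end{proof}

\section{Bilipschitz equivalence}\label{sec-bilipschitz}

What remains is to find a metric on $\SC$ for which $\tau$ is an isometry. We
look for it among the metrics which already satisfy the estimate we want. Let
$\D$ be the set of metrics $d$ which make $\SC$ a square metric space and
satisfy
\begin{equation}\label{eq-bilip}
\norm{x-y}\leq d(x,y)\leq2\norm{x-y}\qquad\text{for all }x,y\in\SC .
\end{equation}
Order $\D$ pointwise. Its least element is the taxicab metric, and it is closed
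under pointwise suprema of non-empty families. For $d\in\D$, let $\Phi d$ be
the metric of $M\otimes(\SC,d)$, carried over to $\SC$ by the bijection $\tau$.
Scores increase with $d$, so $\Phi$ is monotone.

\begin{lemma}\label{lem-invariant}
$\Phi$ maps $\D$ into $\D$.
\end{lemma}

\begin{proof}
Let $d\in\D$. By Lemma~\ref{lem-object}, $(\SC,\Phi d)$ is a square metric
space. Since $d$ dominates the taxicab metric on all of $\SC$, the calculation
\eqref{eq-polygon} now applies to every route. It gives the lower bound in
\eqref{eq-bilip} for $\Phi d$.

For the upper bound, cut the straight segment from $x$ to $y$ at finitely many
points of $\Gamma$, so that each piece lies in a cell or in the closure of the
hole. The cut points belong to $\SC$, and the taxicab lengths of the pieces add
up to $\norm{x-y}$. By the triangle inequality we may therefore assume that
there is just one piece.

If $x$ and $y$ lie in a cell, then $x=\sigma_m(x')$ and $y=\sigma_m(y')$ with
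$x',y'\in\SC$, by Lemma~\ref{lem-G}. So
\[
\Phi d(x,y)\leq\tfrac13d(x',y')\leq\tfrac23\norm{x'-y'}=2\norm{x-y}.
\]
Otherwise $x$ and $y$ lie on the boundary of the hole, since $\SC$ does not
meet the hole itself. By the equality case of Lemma~\ref{lem-object},
$\Phi d(x,y)$ is at most the length of the shorter arc of this boundary between
them. If $x$ and $y$ are on the same side or on adjacent sides, that length is
$\norm{x-y}$. If they are on opposite sides, it is at most $\frac23$, while
$\norm{x-y}\geq\frac13$.
\end{proof}

\begin{lemma}\label{lem-fixed}
There is a metric $d_Q\in\D$ with $\Phi d_Q=d_Q$.
\end{lemma}

\begin{proof}
This is the Knaster--Tarski argument~\cite{Tarski}. The set
$\{d\in\D: d\leq\Phi d\}$ contains the taxicab metric. Let $d_Q\in\D$ be its
supremum. Each member $d$ satisfies $d\leq\Phi d\leq\Phi d_Q$, so
$d_Q\leq\Phi d_Q$. By monotonicity, $\Phi d_Q$ is then itself a member, so
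$\Phi d_Q\leq d_Q$.
\end{proof}

Let $Q=(\SC,d_Q)$ and $\gamma=\tau^{-1}$, and regard $G$ as a metric subspace
of $Q$.

\begin{theorem}[Noquez and Moss~\cite{NM}]\label{thm-main}
For the endofunctor $M\otimes-$ on $\SquaMS$:
\begin{enumerate}
\item $(G,\eta)$ is an initial algebra, and $(Q,\gamma)$ is a final coalgebra.
\item $Q$ is the Cauchy completion of $G$, and $\gamma$ is the continuous
extension of $\eta^{-1}$.
\item $\norm{x-y}\leq d_Q(x,y)\leq2\norm{x-y}$ for all $x,y\in Q$. Thus $Q$ is
bilipschitz equivalent to the Sierpinski carpet, with either the taxicab or the
Euclidean metric.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-fixed}, $\tau\colon M\otimes Q\to Q$ is an isomorphism in
$\SquaMS$. By Proposition~\ref{prop-functor}, so is its restriction $\eta$.
Let $(A,\alpha)$ be an algebra and $(B,\beta)$ a coalgebra in $\SquaMS$. By
Propositions~\ref{prop-set-initial} and~\ref{prop-set-final}, in $\SquaSet$
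there is exactly one solution of $\eta^{-1}$ in $\alpha$, and exactly one
solution of $\beta$ in $\tau$. Both are short by Theorem~\ref{thm-short}. This
proves (1).

Part (3) holds because $d_Q\in\D$, and because the taxicab and Euclidean norms
differ by a factor of at most $\sqrt2$. By (3) and Lemma~\ref{lem-G}, $Q$ is
compact and $G$ is dense in it. Since the isometry $\gamma$ extends
$\eta^{-1}$, we have (2).
\end{proof}

\subsection{Consequences}

In~\cite{NM}, the initial algebra is constructed as a colimit, and the
bilipschitz map is obtained from corecursiveness. We recover both descriptions.

\begin{corollary}
$G$ is the colimit in $\SquaMS$ of the initial-algebra chain
$M_0\to M\otimes M_0\to M^2\otimes M_0\to\cdots$.
\end{corollary}

\begin{proof}
The bijections $\tau_{G_k}$ identify this chain with a chain of short
inclusions $(G_0,d_0)\to(G_1,d_1)\to\cdots$. By induction, using that $\eta$ is
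short, $d_k\geq d_Q$ on $G_k$. So $d_\infty=\lim_k d_k\geq d_Q$ makes $G$ a
square metric space. This space is the colimit, since a function on $G$ is
short for $d_\infty$ exactly when it is short on every $(G_k,d_k)$. From
$d_{k+1}(\sigma_m(x),\sigma_m(y))\leq\frac13d_k(x,y)$ we get
$d_\infty(\sigma_m(x),\sigma_m(y))\leq\frac13d_\infty(x,y)$. Summing along
routes shows that $\eta$ makes $(G,d_\infty)$ an algebra in $\SquaMS$. By
Theorem~\ref{thm-short}, the identity $(G,d_Q)\to(G,d_\infty)$ is short. Hence
$d_\infty=d_Q$.
\end{proof}

\begin{corollary}
With the taxicab metric, $(\SC,\tau)$ is a corecursive algebra in $\SquaMS$.
The solution of $\gamma$ in it is the identity function $Q\to\SC$.
\end{corollary}

\begin{proof}
The map $\tau$ is short by the lower bound in Lemma~\ref{lem-invariant}. Now
apply Proposition~\ref{prop-set-final} and Theorem~\ref{thm-short}. The
identity is a solution because $\tau\circ\gamma$ is the identity.
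\end{proof}

The functor $N\otimes-$ is defined in the same way as $M\otimes-$, with all
nine squares as cells.

\begin{corollary}
$U_0$ with the taxicab metric carries a final coalgebra for $N\otimes-$ on
$\SquaMS$, and it is the Cauchy completion of the initial algebra.
\end{corollary}

\begin{proof}
Sections~\ref{sec-carpet}--\ref{sec-short} hold with $N$ in place of $M$ and
$U_0$ in place of $\SC$; they never use that the central square is missing. In
the proof of Lemma~\ref{lem-invariant}, every piece of the segment now lies in
a cell, and so the same calculation shows that $\Phi$ fixes the taxicab metric.
The proof of Theorem~\ref{thm-main} then applies with this metric as $d_Q$.
\end{proof}

\begin{remark}
The constant $2$ in Theorem~\ref{thm-main}(3) is attained. Let
$x=(\frac12,\frac13)$ and $y=(\frac12,\frac23)$. For any route between them,
the polygonal line in \eqref{eq-polygon} stays inside the cells. So it crosses
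height $\frac12$ at horizontal distance at least $\frac16$ from $x$ and $y$, and
its taxicab length is at least $\frac13+2\cdot\frac16=2\norm{x-y}$. This also
shows, as observed in~\cite{NM}, that $\tau^{-1}$ is not short for the taxicab
metric on $\SC$.
\end{remark}

\section{Conclusion}

Gluing along segments makes shortest paths in $M\otimes X$ hard to describe,
but the universal properties of the carpet do not depend on describing them.
They hold for square sets, and Theorem~\ref{thm-short} transfers them to any
square metric on $\SC$ which is reproduced by gluing. Applied to the identity
function, the same theorem shows that there is only one such metric.

Two features of the setting were used in Lemma~\ref{lem-rounding}: the cells
are aligned with a lattice, and the lower bound \sqtwo\ is a sum over
coordinates. A natural next step would be to find a replacement for rounding
when the pieces are glued along sets of other shapes, and so to extend the
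framework of~\cite{RM} beyond gluing at points.

\end{document}
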